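\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\CP}{\mathcal P}
\newcommand{\CB}{\mathcal B}
\newcommand{\CR}{\mathcal R}
\newcommand{\CI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SU}{SU}

\newtheorem*{Theor*}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{MainLemma*}{Basic Lemma}

\title[Preferred symplectic connections on flag manifolds]
{Invariant preferred symplectic connections\\ on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

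\begin{document}

\begin{abstract}
We show that a compact coadjoint orbit can have more than one invariant
preferred symplectic connection. On full flag manifolds of classical groups
the number of pairwise non-isomorphic ones can grow faster than any power
of the rank.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\omega)$ be a compact symplectic manifold. A linear connection
$\nabla$ on $X$ is symplectic if it has no torsion and $\nabla\omega=0$.
Its Ricci tensor is symmetric and defines an endomorphism $\CR$ by
$\omega(x,\CR y)=\Ric(x,y)$. To single out a few among the many symplectic
connections, Bourgeois and Cahen~\cite{BC} introduced the \emph{preferred}
ones. These are the solutions of
\begin{equation}
(\nabla_x\Ric)(y,z)+(\nabla_y\Ric)(z,x)+(\nabla_z\Ric)(x,y)=0,
\label{pref}
\end{equation}
the Euler--Lagrange equation of the functional
$\CI(\nabla)=-\int_X\tr\CR^2\,d\mathrm{vol}_\omega$.
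Two connections are called isomorphic if a symplectomorphism of $X$ carries
one to the other. The basic problem of the theory, as posed
in~\cite[\S3]{Survey}, is to decide whether preferred connections exist on a
given manifold and how many non-isomorphic ones there are.

For coadjoint orbits of compact semisimple groups, Cahen, Gutt and
Rawnsley~\cite{CGR} proved in 1999 that an invariant preferred connection
always exists, by minimizing $\CI$ over invariant connections. They also
proved that it is unique on the orbits of $\SU_3$ (see also
\cite[\S3.4]{Survey}). This leaves the following question: is the invariant
preferred connection unique on every compact coadjoint orbit? Recently
Abouqateb and Dani~\cite{AD} studied a natural invariant symplectic
connection and found that it is preferred on $\SU_3/T$ but not on
$\SU_4/T$. As far as we know, no orbit with two invariant preferred
connections has been found. We answer the question in the negative.

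\begin{Theor*}
Let $G$ be a compact simple group of rank $l$ with a maximal torus $T$, and
let $\omega_0$ be the symplectic form of an invariant K\"ahler--Einstein
metric on $X=G/T$.
\begin{itemize}
\item[(a)] Among the invariant symplectic connections on $(X,\omega_0)$, the
functional $\CI$ attains its minimum only at the Levi-Civita connection.
\item[(b)] If $G=\SU_n$ and $n\le12$, then the Levi-Civita connection is the
only invariant preferred connection on $(X,\omega_0)$.
\item[(c)] For every positive integer $k$ there is $l_0$ with the following
property. If $G$ is classical and $l\ge l_0$, then $(X,\omega_0)$ has at
least $l^k$ pairwise non-isomorphic invariant preferred connections. The same
holds for every invariant symplectic form sufficiently close to $\omega_0$.
\end{itemize}
\end{Theor*}

The symplectomorphisms in (c) are not assumed to be equivariant. The new
connections owe their existence to the divergence of the harmonic series,
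and the proof gives a very large $l_0$. We do not determine the first rank
in which uniqueness fails, nor whether it fails for an exceptional group.

In \S1 we write the Ricci tensor and equation~\eqref{pref} in terms of roots.
In \S2 we prove the Basic Lemma, which turns an approximate solution into an
exact one. It uses convexity for most of the unknowns and a fixed point
argument for the rest. The Theorem is proved in \S3.

\section*{\S1. Invariant symplectic connections in root coordinates}

Let $\Lg=\Lt\oplus\Lm$ be the $T$-invariant decomposition of the Lie algebra
of $G$. Fix an invariant form $(\,,)$ on $\Lg_\bbC$ that is positive definite
on $i\Lt$, and use it to regard roots as elements of $i\Lt$. We choose root
vectors $E_\alpha$ in the standard way (see~\cite[Ch.~III]{Hel}), so that
\[
[E_\alpha,E_{-\alpha}]=\alpha,\qquad \overline{E_\alpha}=-E_{-\alpha},\qquad
[E_\alpha,E_\beta]=N_{\alpha\beta}E_{\alpha+\beta},
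\]
where the bar denotes conjugation with respect to $\Lg$. The constants are
real, $N_{-\alpha,-\beta}=-N_{\alpha\beta}$, and
$N_{\alpha\beta}=N_{\beta\gamma}=N_{\gamma\alpha}$ if
$\alpha+\beta+\gamma=0$. If $\beta-r\alpha,\dots,\beta+q\alpha$ is the
$\alpha$-string through $\beta$, then
\begin{equation}
N_{\alpha\beta}^2=q(r+1)(\alpha,\alpha)/2.
\label{string}
\end{equation}

The invariant symplectic forms on $X$ are given on $\Lm$ by
$\omega(x,y)=i(\lambda,[x,y])$, where $\lambda\in i\Lt$ is regular. Put
$\lambda_\alpha=(\lambda,\alpha)$. Let $\Phi_+$ be the set of roots with
$\lambda_\alpha>0$, and let $\delta$ be their half-sum. The choice of
$\Phi_+$ determines an invariant complex structure for which $\omega$ is
K\"ahler. The metric is Einstein exactly when $\lambda$ is proportional to
$\delta$. Rescaling $\omega$ does not affect the Theorem, so we let
$\omega_0$ correspond to $\lambda=\delta$.

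By Nomizu's theorem (\cite{Nomizu}, \cite[Ch.~X]{KN}), invariant connections
on $X$ correspond to $T$-equivariant bilinear maps
$(x,y)\mapsto\Gamma_xy$ from $\Lm\times\Lm$ to $\Lm$. The torsion and the
curvature are
\[
\Gamma_xy-\Gamma_yx-[x,y]_\Lm,\qquad
R(x,y)=[\Gamma_x,\Gamma_y]-\Gamma_{[x,y]_\Lm}-\ad[x,y]_\Lt .
\]
The covariant derivative of an invariant tensor in the direction $x$ is
given by the natural action of $\Gamma_x$ on this tensor. Our sign convention
is $\Ric(y,z)=\tr(x\mapsto R(x,y)z)$.

Let $\CP$ be the set of unordered pairs of positive roots whose sum is a
root. We order each pair $t=(\alpha,\beta)$ arbitrarily. Whenever a pair $t$
is under consideration, we write
\[
a=\lambda_\alpha,\qquad b=\lambda_\beta,\qquad
\gamma=-\alpha-\beta,\qquad N_t=N_{\alpha\beta}.
\]

\begin{Lemma}
Invariant symplectic connections on $X$ are in bijection with families
$(z_t)\in\bbC^\CP$. The zero family is the Levi-Civita connection of the
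K\"ahler metric.
\end{Lemma}

\begin{proof}
By equivariance,
$\Gamma_{E_\mu}E_\nu=u_{\mu\nu}N_{\mu\nu}E_{\mu+\nu}$ if $\mu+\nu$ is a root,
and $\Gamma_{E_\mu}E_\nu=0$ otherwise. The map $\Gamma$ is real if and only
if $u_{-\mu,-\nu}=\bar u_{\mu\nu}$. It has no torsion if and only if
$u_{\mu\nu}+u_{\nu\mu}=1$. It preserves $\omega$ if and only if
$u_{\mu\nu}\lambda_\kappa+u_{\mu\kappa}\lambda_\nu=0$ whenever
$\mu+\nu+\kappa=0$.

Up to sign, any three roots with zero sum are the roots
$\alpha,\beta,\gamma$ of a unique $t\in\CP$. For these roots the general
solution of the last two conditions is
\begin{equation}
\begin{aligned}
u_{\alpha\beta}&=\frac{b-z}{a+b},&\quad
u_{\beta\gamma}&=\frac{a+z}{a},&\quad
u_{\gamma\alpha}&=\frac zb,\\
u_{\beta\alpha}&=\frac{a+z}{a+b},&
u_{\gamma\beta}&=-\frac za,&
u_{\alpha\gamma}&=\frac{b-z}{b},
\end{aligned}
\label{u}
\end{equation}
where $z=z_t\in\bbC$ is arbitrary. If all $z_t$ vanish, then every
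$\Gamma_x$ preserves $\Ln=\bigoplus_{\mu\in\Phi_+}\bbC E_\mu$. So the complex
structure is parallel, and hence so is the metric.
\end{proof}

Let $V=\bbR^{\Phi_+}$ be the Euclidean space with orthonormal basis
$\one_\mu$, $\mu\in\Phi_+$, and scalar product $\la\,,\ra$. Put
$\one=\sum\one_\mu$. For $t\in\CP$ and $z\in\bbC$ we define
\begin{gather*}
v_t=\one_\alpha+\one_\beta-\one_{\alpha+\beta},\qquad
w_t=a\one_\alpha-b\one_\beta-(a-b)\one_{\alpha+\beta},\\
c_t=\frac{2N_t^2}{ab(a+b)},\qquad
q_t(z)=c_t\bigl(|z|^2v_t+(\re z)\,w_t\bigr)\in V.
\end{gather*}
Reversing the order of $t$ changes the signs of both $z_t$ and $w_t$, so it
does not affect $q_t(z_t)$. Note that
\begin{equation}
\la v_t,\one\ra=1,\qquad \la w_t,\one\ra=0.
\label{one}
\end{equation}

The Ricci tensor of an invariant connection is $T$-invariant, so it pairs
$E_\mu$ only with $E_{-\mu}$. We define the \emph{Ricci vector} $\rho\in V$ by
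\[
\Ric(E_\mu,E_{-\mu})=-\lambda_\mu\rho_\mu,\qquad\mu\in\Phi_+.
\]
Then $\CR E_{\pm\mu}=\mp i\rho_\mu E_{\pm\mu}$, and $\CI(\nabla)$ is a
positive constant multiple of $|\rho|^2$. That $\Ric$ is quadratic in
$\Gamma$ was used in~\cite{CGR}. We need the explicit formula.

\begin{Lemma}
The Ricci vector of the connection $(z_t)$ is
\begin{equation}
\rho=\rho^0+\sum_{t\in\CP}q_t(z_t),\qquad\text{where}\quad
\rho^0_\mu=2(\delta,\mu)/\lambda_\mu.
\label{ricci}
\end{equation}
\end{Lemma}

\begin{proof}
Put $P_yx=\Gamma_xy$ and $D_yx=[y,x]_\Lm$, so that $\Gamma_y=P_y+D_y$. Then
\[
R(x,y)y'=\bigl(P_{\Gamma_yy'}-(P_y+D_y)P_{y'}+P_{y'}D_y\bigr)x
-[[x,y]_\Lt,y'].
\]
The linear form $y\mapsto\tr P_y$ on $\Lm$ is $T$-invariant, hence zero.
Taking the trace in $x$ with $y=E_\mu$ and $y'=E_{-\mu}$, we get
\[
\lambda_\mu\rho_\mu=(\mu,\mu)+\tr(P_{E_{-\mu}}P_{E_\mu})
=(\mu,\mu)+\sum_{\mu+\nu+\kappa=0}N_{\mu\nu}^2\,u_{\nu\mu}\bar u_{\kappa\mu}.
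\]
The sum is over ordered pairs of roots $(\nu,\kappa)$. By~\eqref{u}, a pair
$t$ contributes to this sum for $\mu=\alpha,\ \beta,\ \alpha+\beta$ the
respective amounts
\[
\frac{2N_t^2(|z|^2+a\re z)}{b(a+b)},\qquad
\frac{2N_t^2(|z|^2-b\re z)}{a(a+b)},\qquad
2N_t^2-\frac{2N_t^2(|z|^2+(a-b)\re z)}{ab}.
\]
After division by $a$, $b$, $a+b$ the terms containing $z$ become the
coordinates of $q_t(z)$. It remains to check that
\begin{equation}
(\mu,\mu)+2\sum_{t:\ \alpha+\beta=\mu}N_t^2=2(\delta,\mu).
\label{koszul}
\end{equation}
This is Koszul's formula for the Ricci form~\cite{Koszul}, and we recall its
proof. Let $\pi$ be the $T$-equivariant projection of $\Lg_\bbC$ onto $\Ln$,
and put $e=\ad E_\mu$, $f=\ad E_{-\mu}$. Since $e\Ln\subset\Ln$, we have
$\tr_\Ln\pi fe=\tr_\Ln e\pi f$. Therefore
\[
2(\delta,\mu)=\tr_\Ln\pi[e,f]=\tr_\Ln\pi e(1-\pi)f.
\]
In the last trace $E_\mu$ contributes $(\mu,\mu)$. For each pair $t$ with sum
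$\mu$, both $E_\alpha$ and $E_\beta$ contribute $N_t^2$. The other root
vectors contribute nothing.
\end{proof}

\begin{Lemma}
The connection $(z_t)$ is preferred if and only if
\begin{equation}
2z_t\la v_t,\rho\ra+\la w_t,\rho\ra=0\quad\text{for all }t\in\CP.
\label{crit}
\end{equation}
\end{Lemma}

\begin{proof}
The left side of~\eqref{pref} is a real $T$-invariant symmetric tensor. So it
suffices to evaluate it on $E_\alpha,E_\beta,E_\gamma$ for $t\in\CP$. It is
minus the cyclic sum of $\Ric(\Gamma_xy+\Gamma_yx,z)$, which gives $N_t$ times
\[
(u_{\alpha\beta}-u_{\beta\alpha})(a+b)\rho_{\alpha+\beta}
+(u_{\beta\gamma}-u_{\gamma\beta})\,a\rho_\alpha
+(u_{\gamma\alpha}-u_{\alpha\gamma})\,b\rho_\beta .
\]
By~\eqref{u} this expression is
$(b-a-2z_t)\rho_{\alpha+\beta}+(a+2z_t)\rho_\alpha+(2z_t-b)\rho_\beta$, which
is the left side of~\eqref{crit}.
\end{proof}

\section*{\S2. From approximate to exact solutions}

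For $f\in V$ with $\la v_t,f\ra\ne0$ we put
\[
\zeta_t(f)=-\frac{\la w_t,f\ra}{2\la v_t,f\ra}.
\]
This is the only critical point of the function $z\mapsto\la q_t(z),f\ra$ on
$\bbC$. It is the minimum if $\la v_t,f\ra>0$ and the maximum if
$\la v_t,f\ra<0$. We shall look for solutions in which the second alternative
occurs for a prescribed set of pairs.

\begin{MainLemma*}
Let $F\subset\CP$, and let $\CB\subset V$ be the closed ball of radius $s$
with center $\bar\rho$. Suppose that
\begin{itemize}
\item[I)] $\la v_t,\bar\rho\ra>0$ for all $t\notin F$;
\item[II)] $\la v_t,f\ra<0$ for all $t\in F$ and $f\in\CB$;
\item[III)] $|\Delta(f)|<s$ for all $f\in\CB$, where
\[
\Delta(f)=\rho^0-\bar\rho+\sum_{t\in F}q_t(\zeta_t(f))
+\sum_{t\notin F}q_t(\zeta_t(\bar\rho)).
\]
\end{itemize}
Then there is an invariant preferred connection whose Ricci vector lies in
$\CB$.
\end{MainLemma*}

\begin{proof}
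Consider the set
\[
C=\Bigl\{\sum_{t\notin F}q_t(z_t)\ :\ z_t\in\bbC\Bigr\}\subset V.
\]
The points $(|z|^2,\re z)$, $z\in\bbC$, fill the convex region
$\{(x,y):x\ge y^2\}$ of the plane. Hence each $q_t(\bbC)$ is convex, and so
is $C$. By~\eqref{one} we have $\la\sum q_t(z_t),\one\ra=\sum c_t|z_t|^2$. So
$C$ is the image of a proper map and is closed.

For $g\in V$ let $p(g)$ be the point of $g+C$ nearest to the origin. A point
$g+c$ with $c\in C$ equals $p(g)$ if and only if $\la g+c,c'-c\ra\ge0$ for
all $c'\in C$. Write $p(g)=g+c$ and $p(g')=g'+c'$. Adding the two
corresponding inequalities gives $\la p(g)-p(g'),c-c'\ra\le0$, whence
\begin{equation}
|p(g)-p(g')|\le|g-g'|.
\label{lip}
\end{equation}

Put $\bar c=\sum_{t\notin F}q_t(\zeta_t(\bar\rho))$ and
$\bar g=\bar\rho-\bar c$. By I), the linear function $\la\bar\rho,\cdot\ra$
attains its minimum on $C$ at $\bar c$. Thus $p(\bar g)=\bar\rho$. By II), the
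map
\[
g(f)=\rho^0+\sum_{t\in F}q_t(\zeta_t(f))
\]
is defined and continuous on $\CB$. We have $g(f)-\bar g=\Delta(f)$, so III)
and~\eqref{lip} show that $f\mapsto p(g(f))$ maps $\CB$ to itself. By
Brouwer's theorem this map has a fixed point $\rho$.

Put $z_t=\zeta_t(\rho)$ for $t\in F$. For $t\notin F$ choose $z_t$ so that
$\rho=g(\rho)+\sum_{t\notin F}q_t(z_t)$. By Lemma~2, $\rho$ is the Ricci
vector of the connection $(z_t)$. Equation~\eqref{crit} holds for $t\in F$ by
the definition of $\zeta_t$. The numbers $z_t$ with $t\notin F$ minimize
$|g(\rho)+\sum_{t\notin F}q_t(z_t)|^2$. Differentiating in the real and
imaginary parts of $z_t$, we obtain~\eqref{crit} for $t\notin F$ as well.
\end{proof}

\section*{\S3. Proof of the Theorem}

Until further notice $\lambda=\delta$, so that $\rho^0=2\cdot\one$. We write
$H_j=1+\frac12+\dots+\frac1j$ and $H_0=0$.

Let us prove (a). For a connection $(z_t)$ put
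\[
Y=\sum c_t|z_t|^2v_t,\qquad Z=\sum c_t(\re z_t)w_t,\qquad
S=\sum c_t|z_t|^2.
\]
Then $\rho=\rho^0+Y+Z$. By~\eqref{one}, $\la Y,\rho^0\ra=2S$ and
$\la Z,\rho^0\ra=0$. Hence $|\rho|^2=|\rho^0|^2+4S+|Y+Z|^2$, and the minimum
is attained only when all $z_t$ vanish. In particular, the Levi-Civita
connection is preferred.

Next we prove (b). Suppose that $(z_t)$ is preferred. Multiply~\eqref{crit}
by $c_t\bar z_t$, take real parts and sum over $t$. This gives
\[
0=\la2Y+Z,\rho\ra=4S+2\bigl|Y+\tfrac34Z\bigr|^2-\tfrac18|Z|^2,
\]
so $|Z|^2\ge32S$.

Realize the roots of $\SU_n$ as $\eps_i-\eps_j$ with orthonormal $\eps_i$.
Then $N_t^2=1$ and $\lambda_{\eps_i-\eps_j}=j-i$. For $f\in V$ we have
$\la w_t,f\ra=a(f_\alpha-f_{\alpha+\beta})-b(f_\beta-f_{\alpha+\beta})$. By
the Cauchy--Schwarz inequality,
\[
c_t\la w_t,f\ra^2\le\frac2b(f_\alpha-f_{\alpha+\beta})^2
+\frac2a(f_\beta-f_{\alpha+\beta})^2
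\le\frac4b(f_\alpha^2+f_{\alpha+\beta}^2)
+\frac4a(f_\beta^2+f_{\alpha+\beta}^2).
\]
When the right side is summed over $t$, the coefficient of
$f_{\eps_i-\eps_j}^2$ is
\[
4(H_{i-1}+2H_{j-i-1}+H_{n-j}).
\]
The expression in parentheses is a sum of $n-2\le10$ terms taken from two
copies of the sequence $1,\frac12,\frac13,\dots$ and one copy of
$2,1,\frac23,\dots$. So it does not exceed
\[
d=2+1+1+1+\tfrac23+\tfrac12+\tfrac12+\tfrac12+\tfrac25+\tfrac13=7.9.
\]
Thus $\sum c_t\la w_t,f\ra^2\le4d|f|^2$. Taking $f=Z$ we find
\[
|Z|^2=\sum c_t(\re z_t)\la w_t,Z\ra\le(4dS)^{1/2}|Z|.
\]
Therefore $32S\le|Z|^2\le4dS$. Since $d<8$, we conclude that $S=0$.

\medskip
It remains to prove (c). Put $m=32k+1$ and $s=50m$. We use the standard
realization of the classical root systems and of their positive roots in
terms of orthonormal vectors $\eps_i$. For integers $1\le p\le l^{1/32}$ let
\[
\theta_p=\eps_p-\eps_{l+2-p}\ \text{ in type }A_l,\qquad
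\theta_p=\eps_{2p-1}+\eps_{2p}\ \text{ in types }B_l,\ C_l,\ D_l.
\]
For large $l$ these roots involve pairwise disjoint sets of indices. So no
sum or difference of two distinct ones is a root. From now on $l$ is large,
and all error terms are uniform in $p$.

Let $\theta=\theta_p$ and $h=\lambda_\theta$. Call a pair $t$ \emph{inner} for
$\theta$ if $\alpha+\beta=\theta$. Call it \emph{outer} for $\theta$ if one of
its members is $\theta$, and in this case order it so that $\beta=\theta$. Put
\begin{gather*}
A_\theta=\sum_{\rm inner}N_t^2\Bigl(\frac1a+\frac1b\Bigr)
=\frac12\sum_{\rm inner}c_th^2,\qquad
B_\theta=\frac12\sum_{\rm outer}c_th^2,\\
U_\theta=\frac14\sum_{\rm inner}c_t(a-b)^2-\frac12B_\theta.
\end{gather*}

\begin{Lemma}
We have $A_\theta=O(\log l)$, $B_\theta=O(\log l)$ and
$U_\theta\ge\frac14\log l-O(1)$. Moreover,
\begin{equation}
\sum_{\rm inner}N_t^4\Bigl(\frac1{a^2}+\frac1{b^2}\Bigr)\le64,\qquad
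\sum_{\rm outer}\frac{N_t^4}{a^2}\le64.
\label{squares}
\end{equation}
\end{Lemma}

\begin{proof}
For a positive root $\mu$ let $\hgt\mu^\vee=2\lambda_\mu/(\mu,\mu)$ be the
height of its coroot. It is a positive integer less than $2l$. Root strings
in a classical system have at most three elements, so~\eqref{string} gives
\begin{equation}
\frac1{\hgt\alpha^\vee}\le\frac{N_t^2}a\le\frac2{\hgt\alpha^\vee},
\label{height}
\end{equation}
and likewise for $\beta$ and $b$.

If $\theta+\mu$ or $\theta-\mu$ is a root, then $\mu$ involves one of the two
indices of $\theta$. The positive roots involving a given index $i$ fall into
at most four families: the roots $\eps_i-\eps_j$, the roots $\eps_j-\eps_i$,
the roots $\eps_i+\eps_j$ with $j\ne i$, and a multiple of $\eps_i$. Within
one family the heights of the coroots are distinct. Hence at most $8$ of our
roots $\mu$ have a given value of $\hgt\mu^\vee$. Each $\mu$ belongs to at
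most one inner pair, and each $\mu\ne\theta$ to at most one outer pair. It
follows from~\eqref{height} that $A_\theta\le16H_{2l}$ and that both sums
in~\eqref{squares} are at most $8\cdot4\cdot\pi^2/6<64$.

Every root $\mu$ satisfies $\lambda_\mu\le h+4p$. Indeed, in type $A_l$ we
have $\lambda_\mu\le l=h+2p-2$, and in the other types
$\lambda_\mu\le2(\delta,\eps_1)=h+4p-3$. So an outer pair has $a\le4p$, and
$\hgt\alpha^\vee\le8p$ because $(\alpha,\alpha)\ge1$. For such a pair
$c_th^2/2\le N_t^2/a$. Therefore
\[
B_\theta\le16H_{8p}\le\tfrac12\log l+O(1).
\]

The roots $\eps_p-\eps_j$ with $p<j<l+2-p$ in type $A_l$, and the roots
$\eps_{2p}-\eps_j$ with $2p<j\le l$ in the other types, belong to inner
pairs. The heights of their coroots include $1,2,\dots,l-2p$.
By~\eqref{height}, $A_\theta\ge H_{l-2p}=\log l-O(1)$.

Finally, $\sum_{\rm inner}N_t^2\le h$ by~\eqref{koszul}. Using
$(a-b)^2=h^2-4ab$ we get
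\[
\frac14\sum_{\rm inner}c_t(a-b)^2
=\frac{A_\theta}2-\frac2h\sum_{\rm inner}N_t^2\ge\frac{A_\theta}2-2.
\]
Thus $U_\theta\ge\frac12(A_\theta-B_\theta)-2\ge\frac14\log l-O(1)$.
\end{proof}

Now let $\Theta$ be any set of $m$ of the roots $\theta_p$. Let $F$ be the set
of pairs that are inner for some $\theta\in\Theta$, put
\[
\bar\rho=2\cdot\one+\sum_{\theta\in\Theta}U_\theta\one_\theta,
\]
and let $\CB$ be the closed ball of radius $s$ around $\bar\rho$.

\begin{Lemma}
If $l$ is sufficiently large in terms of $m$, then these data satisfy
conditions {\rm I)--III)} for every $\Theta$.
\end{Lemma}

\begin{proof}
For any pair $t$, at most one of $\alpha,\beta,\alpha+\beta$ lies in $\Theta$.
If none does, then $\la v_t,\bar\rho\ra=2$ and $\zeta_t(\bar\rho)=0$. If $t$ is
outer for $\theta\in\Theta$, then $\la v_t,\bar\rho\ra=2+U_\theta>0$. This
proves I). If $t$ is inner for $\theta\in\Theta$ and $f\in\CB$, then for large
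$l$
\begin{equation}
|f_\alpha|,|f_\beta|\le2+s,\qquad
\la v_t,f\ra\le2-U_\theta+3s\le-U_\theta/2<0.
\label{inner}
\end{equation}
This proves II). We also see that
$\Delta(f)=\sum_{\theta\in\Theta}\Delta_\theta$, where
\[
\Delta_\theta=\sum_{\rm inner}q_t(\zeta_t(f))
+\sum_{\rm outer}q_t(\zeta_t(\bar\rho))-U_\theta\one_\theta .
\]
To prove III) it suffices to show that $|\Delta_\theta|\le49$. We fix $\theta$
and drop it from the notation $A_\theta,B_\theta,U_\theta$. For real $z$,
\begin{equation}
q_t(z)=c_t\bigl(z(z+a)\one_\alpha+z(z-b)\one_\beta
-z(z+a-b)\one_{\alpha+\beta}\bigr).
\label{real}
\end{equation}

Consider an inner pair. Here $a+b=h$, and a direct computation gives
\[
\zeta_t(f)=\frac{b-a}2+y_t,\qquad
y_t=\frac{af_\beta-bf_\alpha}{2\la v_t,f\ra}.
\]
By~\eqref{inner}, $|y_t|\le(2+s)h/U$, which is at most $h/2$ for large $l$.
By~\eqref{real}, the $\theta$-coordinate of $q_t(\zeta_t(f))$ is
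$c_t\bigl(\frac14(a-b)^2-y_t^2\bigr)$, and
\[
\sum_{\rm inner}c_ty_t^2\le2(2+s)^2A/U^2=O(1/\log l).
\]
For $z=\zeta_t(f)$ the numbers $z$, $z+a$, $z-b$ have absolute value at most
$h$. So each of the two other coordinates has absolute value at most
$c_th^2=2N_t^2(1/a+1/b)$. Distinct inner pairs are disjoint. By
\eqref{squares}, these other coordinates together form a vector of squared
length at most
\[
\sum_{\rm inner}8N_t^4\Bigl(\frac1a+\frac1b\Bigr)^2\le16\cdot64=32^2.
\]

Consider an outer pair. Here $b=h$ and $\la w_t,\bar\rho\ra=-hU$, so
\[
z=\zeta_t(\bar\rho)=\frac h2-\frac h{U+2}\in[0,h/2].
\]
By~\eqref{real}, the $\theta$-coordinate of $q_t(z)$ is
$c_th^2\bigl((U+2)^{-2}-\frac14\bigr)$. The sum of these coordinates is
\[
-\frac B2+\frac{2B}{(U+2)^2}=-\frac B2+O(1/\log l).
\]
The coordinates at $\alpha$ and at $\alpha+\theta$ have absolute value at most
$c_th(a+h)/2=N_t^2/a$. By~\eqref{squares}, each of these two families of
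coordinates forms a vector of length at most $8$.

By the definition of $U$, the main terms in the $\theta$-coordinate of
$\Delta_\theta$ cancel. Hence $|\Delta_\theta|\le32+8+8+O(1/\log l)$, as
required.
\end{proof}

Conditions I)--III) are strict inequalities, their terms depend continuously
on $\lambda$, and $\CB$ is compact. There are finitely many sets $\Theta$. So
for all $\lambda$ in some neighborhood of $\delta$ the conditions remain true
for every $\Theta$, with the same $F$, $\bar\rho$ and $s$. Fix such a
$\lambda$. For each $\Theta$ the Basic Lemma provides an invariant preferred
connection $\nabla^\Theta$ whose Ricci vector lies in the corresponding ball.
The number of sets $\Theta$ is $\binom{\lfloor l^{1/32}\rfloor}{m}$, which
exceeds $l^k$ for large $l$ because $m>32k$. It remains to show that the
connections $\nabla^\Theta$ are pairwise non-isomorphic.

For large $l$ the Ricci vector of $\nabla^\Theta$ satisfies
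\[
\rho_\theta\ge2+U_\theta-s>2+s\ge|\rho_\mu|
\qquad(\theta\in\Theta,\ \mu\notin\Theta).
\]
Thus the eigenspaces of $\CR$ with eigenvalues of absolute value greater than
$2+s$ span the invariant distribution generated by the vectors
$E_{\pm\theta}$, $\theta\in\Theta$. The subgroups of rank one attached to the
roots $\theta\in\Theta$ commute with each other. So this distribution is
integrable, and every leaf is a symplectic product of $m$ two-spheres. Up to
a common constant factor, the areas of the spheres are
$(\lambda,\theta^\vee)$, $\theta\in\Theta$.

A symplectomorphism carrying $\nabla^\Theta$ to $\nabla^{\Theta'}$ carries one
Ricci endomorphism to the other. Hence it maps a leaf symplectically onto a
leaf. The integral cohomology ring of a leaf is
$\mathbb Z[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2)$, and the classes $\pm x_i$ are
its only primitive elements of degree two with square zero. Therefore the
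cohomology class of the symplectic form determines the unordered collection
of areas. The roots $\theta_p$ have equal length and each
$\theta_p-\theta_{p+1}$ is a sum of positive roots, so
$(\lambda,\theta_p^\vee)$ strictly decreases with $p$. It follows that
$\Theta=\Theta'$. This completes the proof. \qed

\end{document}
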